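# Stability diagrams and stabilization of periodic orbits in billiards with potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the monodromy matrix on the curvatures of the wall is analyzed for billiards with potential and magnetic field, in every dimension and for every period. The curvatures can make a periodic orbit strongly stable if and only if no nonzero Jacobi field vanishes at all reflections. For generic curvatures at the other points, one reflection point then suffices. Apart from one explicit exceptional case, the orbit can also be surrounded by KAM tori. If consecutive reflections are not conjugate, the whole stability diagram is obtained in closed form, and two reflection points can produce any multipliers. Gravitational, magnetic and rotating billiards serve as examples.

## 1 Introduction

Since Birkhoff [1], billiards have served as Hamiltonian systems in which the geometry of a wall replaces a differential equation. The position of a periodic orbit and its stability are governed by different data. The orbit is fixed by the points and tangent planes at which it is reflected, while its multipliers also depend on the curvatures there. The set of curvatures for which the orbit is stable is its stability diagram.

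We call a symplectic matrix *stable* if its powers are bounded, and *strongly stable* if all nearby symplectic matrices are stable. A reflection point that is met only once per period is called a *mirror*. Its curvature can be changed freely without moving the orbit.

For planar billiards with potential, Dullin [2] factorized the monodromy matrix into $4\times4$ matrices for flights and reflections, and drew stability diagrams for periods one and two. Collision rules for tangent vectors are available in any dimension [3]. Hill's formula [4] gives the characteristic polynomial and criteria for instability when consecutive reflections are not conjugate. In higher dimensions, stability has been analyzed for two-link orbits [5] and for special configurations [6,7]. For convex billiards without potential, small changes of the monodromy matrix can be realized by small changes of the wall [8,9]. In [9] this takes four reflections, and generic third order terms are obtained for periods of at least $4\binom{2m+3}{4}$ in dimension $m+1$. These results do not tell whether a given orbit, possibly very unstable, is stable for any curvatures at all.

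Our main result decides this question.

> *In any dimension and for any potential and magnetic field, the curvatures of the mirrors can be chosen to make a periodic orbit strongly stable if and only if no nonzero Jacobi field vanishes at every visit to a mirror.*

Conjugate points are allowed, and the proof is constructive. We also determine the smallest possible Lyapunov exponent when the condition fails, and we pass from linear to nonlinear stability.

Several tools are borrowed. The product formula of sec. 3 is a reduced form of the rules in [2,3]. Describing stable systems by beam envelopes goes back to Courant and Snyder [10]; see [11] for several degrees of freedom. Deadbeat feedback, Gramians and the reduction to one input come from linear control theory [12]. The difficulty here is that the feedback is real and symmetric and acts on positions only. For complex symmetric feedback, generic pole placement is treated in [13]. Adjusting the twist by a fourth order change of the wall is known for planar billiards [14,15].

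Sections 2 and 3 derive the linearized map, and sec. 4 the stability diagram. The criterion is proved in sec. 5 and the nonlinear result in sec. 6. Sections 7 and 8 contain the examples.

## 2 Billiards with potential in any dimension

The free motion in $\mathbb R^{m+1}$ is generated by
$$H(q,p)=\tfrac12|p-\mathcal A(q)|^2+U(q),$$
with $\mathcal A$ and $U$ smooth. The velocity is $v=p-\mathcal A$. We fix a periodic orbit of energy $h$ whose reflections are transversal and which has no other contact with the wall.

At a reflection point $r$, let $N$ be the inner unit normal and let the columns of $E$ be an orthonormal basis of the tangent plane. The outgoing normal velocity is $u=\langle N,v\rangle>0$. Locally the wall is the smooth graph
$$q=r+Ex+f(x)N,\qquad f(x)=\tfrac12x^T\kappa x+O(|x|^3),\qquad x\in\mathbb R^m,$$
where $\kappa$ is the symmetric curvature matrix, positive for a focusing wall.

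At a mirror we may add to $f$ any $\delta f=O(|x|^2)$, cut off outside a ball of radius $\delta$. This deformation has $C^1$ size $O(\delta)$. By transversality the orbit survives when $\delta$ is small.

As surfaces of section we use the *tangent plane* instead of the wall. Let $\Sigma^-$ and $\Sigma^+$ consist of the incoming and outgoing states of energy $h$ on this plane, close to the orbit. Canonical coordinates on both are $\xi=(x,y)$, where $y$ is the deviation of $E^Tp$ from its value on the orbit. The parallel velocity used in [2] is not canonical for $m>1$ when magnetic flux crosses the wall.

The reflection map $R_f:\Sigma^-\to\Sigma^+$ follows the free flow, forward or backward, to the wall, reflects, and follows the flow to $\Sigma^+$. It is symplectic, because a reflection preserves the restriction of $p\,dq$ to the wall. For $f=0$ it is the identity.

We compare the walls $f$ and $f+\delta f$, where $\delta f$ vanishes to order $k\ge2$. Both are reached in time $O(|\xi|^2)$. The states at impact differ by $O(|\xi|^k)$ and have tangential coordinate $x+O(|\xi|^2)$. The unit normals $\nu$ at impact therefore differ by $\delta\nu=-E\nabla\delta f(x)+O(|\xi|^k)$.

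The reflection is $p\mapsto p-2\langle v,\nu\rangle\nu$, with $\langle v,\nu\rangle=-u+O(|\xi|)$ and $E^T\nu=O(|\xi|)$. So $E^Tp$ changes by $2uE^T\delta\nu+O(|\xi|^k)$. The two times needed to return to $\Sigma^+$ are $O(|\xi|^2)$ and differ by $O(|\xi|^k)$, so the return only affects the error. We obtain
$$R_{f+\delta f}(\xi)=R_f(\xi)-\big(0,\,2u\nabla\delta f(x)\big)+O(|\xi|^k).\tag{1}$$

## 3 The reduced linearized map

Comparing the wall with its tangent plane in (1) gives
$$DR_f(0)=K(-2u\kappa),\qquad K(S)=\begin{pmatrix}1&0\\S&1\end{pmatrix}.$$

For the flights, write $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ in any even dimension. A tangent vector to $\Sigma^+$ has $\delta q=E\,\delta x$ and satisfies $dH=\langle v,\delta p\rangle-\langle\dot p,\delta q\rangle=0$. Solving for the normal component of $\delta p$, we find that the vector is $\Lambda\,\delta\xi$, with
$$\Lambda=\begin{pmatrix}E&0\\N\dot p^TE/u&\Pi\end{pmatrix},\qquad \Pi=E-Nv^TE/u .$$
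A tilde denotes the same quantities on $\Sigma^-$, where $\tilde u=-u$. Since the coordinates are canonical, $\tilde\Lambda^TJ\tilde\Lambda=J$. Moreover $\tilde\Lambda^TJ$ annihilates the flow direction $J\nabla H$.

Let $\Phi_i$ be the Jacobian of the free flow over the time $\tau_i$ from $r_i$ to $r_{i+1}$. The linearized flight satisfies
$$\tilde\Lambda_{i+1}\delta\xi'=\Phi_i\Lambda_i\delta\xi+J\nabla H\,\delta\tau .$$
Multiplication by $J^{-1}\tilde\Lambda_{i+1}^TJ$ gives $\delta\xi'=F_i\delta\xi$, where
$$F_i=\begin{pmatrix}A_i&B_i\\C_i&D_i\end{pmatrix}=J^{-1}\tilde\Lambda_{i+1}^TJ\Phi_i\Lambda_i,\qquad B_i=\tilde\Pi_{i+1}^T\Phi_i^{qp}\,\Pi_i .\tag{2}$$
Here $\Phi^{qp}$ is the upper right block of $\Phi$. The two reflections are *conjugate* if $B_i$ is singular.

**(I)** *The $2m\times2m$ monodromy matrix of an orbit with $n$ reflections is*
$$M(S)=F_nK(S_n)\cdots F_1K(S_1),\qquad S_i=-2u_i\kappa_i .\tag{3}$$
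*The potential and the magnetic field enter only through the $F_i$, which do not depend on the curvatures.*

Reflections whose curvature is held fixed can be absorbed into the $F_i$. From now on $n\ge1$ counts the mirrors that we vary, and indices are periodic. The $S_i$ are independent symmetric matrices, and the $F_i$ may be any symplectic matrices. We will use that $AB^T$ is symmetric and that
$$F^{-1}(0,\eta)=(-B^T\eta,\,A^T\eta).\tag{4}$$
If $B$ is invertible, then $B^{-1}A$ and $DB^{-1}$ are symmetric, and
$$F=K(DB^{-1})\,J_B\,K(B^{-1}A),\qquad J_B=\begin{pmatrix}0&B\\-B^{-T}&0\end{pmatrix}.\tag{5}$$

## 4 Stability diagrams for all periods

A symplectic matrix is stable exactly when it is symplectically conjugate to an orthogonal one [11]. Equivalently, $MGM^T=G$ for some positive definite symplectic $G$. Block elimination writes every such $G$ uniquely as
$$G(W,X)=K(X)\,\mathrm{diag}(W,W^{-1})\,K(X)^T,$$
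with $W$ positive definite and $X$ symmetric.

Let $G(W_i,X_i)$ be the matrix just after reflection $i$. The flight carries it to $F_iG(W_i,X_i)F_i^T=G(W_{i+1},X'_{i+1})$. The upper left block of this relation is the *envelope equation*
$$W_{i+1}=(A_i+B_iX_i)W_i(A_i+B_iX_i)^T+B_iW_i^{-1}B_i^T .\tag{6}$$
The next reflection keeps $W_{i+1}$ and adds $S_{i+1}$ to $X'_{i+1}$. Thus every periodic solution of (6) gives the stable choice $S_i=X_i-X_i'$, and every stable choice arises in this way.

### Orbits without conjugate reflections

Suppose that all $B_i$ are invertible, and put
$$\beta_i=W_{i+1}^{-1/2}B_iW_i^{-1/2},\qquad Y_i=W_i^{1/2}(X_i+B_i^{-1}A_i)W_i^{1/2}.$$
Then (6) reads $\beta_i(1+Y_i^2)\beta_i^T=1$, that is,
$$Y_i^2=(\beta_i^T\beta_i)^{-1}-1 .\tag{7}$$
Symmetric solutions $Y_i$ exist exactly when $\|\beta_i\|\le1$. This means that $(W_1,\dots,W_n)$ lies in the convex set $\mathcal W$ defined by
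$$\begin{pmatrix}W_i&B_i^T\\B_i&W_{i+1}\end{pmatrix}\ge0,\qquad i=1,\dots,n .$$
From (5) we find
$$X'_{i+1}=D_iB_i^{-1}-W_{i+1}^{-1/2}\beta_i^{-T}Y_i\beta_i^TW_{i+1}^{-1/2}.$$
Since $Y_i$ commutes with $\beta_i^T\beta_i$, the stable curvatures are
$$2u_i\kappa_i=B_i^{-1}A_i+D_{i-1}B_{i-1}^{-1}-W_i^{-1/2}\big(Y_i+\beta_{i-1}Y_{i-1}\beta_{i-1}^{-1}\big)W_i^{-1/2}.\tag{8}$$

In the period two diagram of [2] the two stable regions touch at a point. This is special for $n=2$. For $m=1$, after the shifts in (5) are absorbed into the $S_i$,
$$\mathrm{tr}\,M=B_1B_2S_1S_2-B_1/B_2-B_2/B_1 ,$$
so the two regions are separated unless $|B_1|=|B_2|$. We show that for $n\ge3$ the diagram is always connected.

First, a solution of (7) can be continued along any segment in $\mathcal W$. The right side of (7) is analytic on the segment, so by Rellich's theorem [16] it has an analytic orthonormal eigenbasis. At the initial point we rotate $Y_i$ inside the eigenspaces of $Y_i^2$ until it is diagonal in this basis. Then we follow the square roots of the eigenvalues with fixed signs. A $Y_i$ that is nonnegative can be kept nonnegative.

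Now fix $j$ and take $W_j=1$, $W_{j+1}=B_jB_j^T$, and all other $W_i$ very large. For $n\ge3$ this point lies in $\mathcal W$, because every flight other than the $j$-th has an end with large $W$. At this point $\beta_j$ is orthogonal and $Y_j=0$. Visiting these points for $j=1,\dots,n$, we make all $Y_j$ nonnegative. The solutions with all $Y_j\ge0$ form a continuous image of the convex set $\mathcal W$.

**(II)** *If all $B_i$ are invertible, the orbit is stable exactly for the curvatures (8), where $W\in\mathcal W$ and the $Y_i$ are any symmetric solutions of (7). For $n\ge3$ this set of curvatures is path connected.*

## 5 Stabilization of periodic orbits

We now allow conjugate reflections. A *Jacobi field* is a sequence $\xi_i=(x_i,y_i)$, $i\in\mathbb Z$, with $\xi_{i+1}=F_iK(S_i)\xi_i$. We call it *hidden* if it is nonzero and all $x_i$ vanish.

Since $K(S)$ fixes the vectors $(0,y)$, hidden fields do not depend on $S$. There are none if some $B_i$ is invertible. A nonzero field whose $x_i$ vanish in the whole future, or in the whole past, is already hidden. Indeed, the initial vectors of such fields span a subspace that $M$ or $M^{-1}$ maps into itself, and hence onto itself.

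Hidden fields prevent strong stability. Their initial vectors span an $M$-invariant subspace $\mathcal H$ of vectors $(0,y)$. The symplectic matrix $M\,\mathrm{diag}(\lambda^{-1},\lambda)$ also preserves $\mathcal H$, and its determinant on $\mathcal H$ has modulus one for only one $\lambda>0$. So there are unstable matrices arbitrarily close to $M$.

In the next three subsections we assume that there is no hidden field.

### A solution of the envelope equation

The first step is to find symmetric $X_i^0$ such that the matrices $T_i=A_i+B_iX_i^0$ satisfy
$$T_iB_i^T=0,\qquad T_{i+k}\cdots T_{i+1}T_i=0\quad\text{for large }k.\tag{9}$$
Let $\mathcal O_i^k$ be the space of those $\eta$ for which the field with $\xi_i=(0,\eta)$ has $x_{i+1}=\dots=x_{i+k}=0$. These spaces decrease with $k$, starting from $\mathcal O_i^0=\mathbb R^m$ and $\mathcal O_i^1=\ker B_i$. They are zero for large $k$. By (4),
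$$\mathcal O_i^{k+1}=A_i^T\big(\mathcal O_{i+1}^k\cap\ker B_i^T\big).$$
Their orthogonal complements $\mathcal N_i^k$ therefore increase from $0$ to $\mathbb R^m$, and
$$\mathcal N_i^1=\mathrm{ran}\,B_i^T,\qquad \mathcal N_i^{k+1}=\{x:\ A_ix\in\mathcal N_{i+1}^k+\mathrm{ran}\,B_i\}.$$
Using a basis adapted to this flag, choose $Z_i$ so that $T_i=A_i+B_iZ_i$ maps $\mathcal N_i^{k+1}$ into $\mathcal N_{i+1}^k$ for every $k\ge0$. Then (9) holds, but $Z_i$ need not be symmetric.

Let $P_i$ be the orthogonal projector onto $\mathrm{ran}\,B_i^T$. By (9), $B_iZ_iB_i^T=-A_iB_i^T$ is symmetric, and hence so is $P_iZ_iP_i$. Therefore
$$X_i^0=P_iZ_i+Z_i^TP_i-P_iZ_iP_i$$
is symmetric. Since $B_iP_i=B_i$, it satisfies $B_iX_i^0=B_iZ_i$, as required.

The second step is the linear equation
$$V_{i+1}=T_iV_iT_i^T+B_iB_i^T .\tag{10}$$
By (9), iterating backwards gives a finite sum, which is a periodic solution $V_i\ge0$. If $V_{i+1}\eta=0$, then $B_i^T\eta=0$ and $V_iA_i^T\eta=V_iT_i^T\eta=0$. By (4) and induction, the field with $\xi_{i+1}=(0,\eta)$ has $x=0$ in the whole past. Hence $\eta=0$, and all $V_i$ are positive definite.

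The third step converts (10) into (6). Choose $\lambda>0$ with $V_i\ge\lambda^{-2}$ for all $i$. Let $\hat P_i$ be the orthogonal projector onto $\mathrm{ran}(V_i^{-1/2}B_i^T)$, and set
$$\Delta_i=V_i^{-1/2}\big[\hat P_i(V_i-\lambda^{-2})\hat P_i\big]^{1/2}V_i^{-1/2},\qquad W_i=\lambda V_i,\qquad X_i=X_i^0+\Delta_i .$$
The range of $V_i\Delta_i$ lies in $\mathrm{ran}\,B_i^T$, so $T_iV_i\Delta_i=0$. Moreover
$$B_i\Delta_iV_i\Delta_iB_i^T=B_iB_i^T-\lambda^{-2}B_iV_i^{-1}B_i^T .$$
The right side of (6) is therefore
$$\lambda T_iV_iT_i^T+\lambda B_iB_i^T-\lambda^{-1}B_iV_i^{-1}B_i^T+\lambda^{-1}B_iV_i^{-1}B_i^T=\lambda V_{i+1}.$$
We have solved (6), so some $M(S)$ is stable.

### Separating the multipliers

The Krein form $\Gamma(\xi,\xi')=\mathrm i\,\xi^*J\xi'$ is Hermitian and invariant under $M$. By Krein's theorem [17], $M$ is strongly stable if all multipliers have modulus one and $\Gamma$ is definite on each generalized eigenspace. This property is open, and it holds when the multipliers are simple and of modulus one.

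Let $M(S)$ be stable, and let $\rho$ be a multiplier with eigenspace $\mathcal E$. The eigenspaces are $\Gamma$-orthogonal, so $\Gamma$ is nondegenerate on $\mathcal E$. From $K(\varepsilon S')=1-\varepsilon J\,\mathrm{diag}(S',0)$ we get
$$M(S+\varepsilon S')=M(S)\big(1-\varepsilon J\mathsf H+O(\varepsilon^2)\big),\qquad \xi^*\mathsf H\xi'=\sum_{i=1}^nx_i^*S_i'x_i',$$
where $x_i$ and $x_i'$ belong to the Jacobi fields starting at $\xi$ and $\xi'$. On the spectral subspace that continues $\mathcal E$, in a basis depending smoothly on $\varepsilon$, the perturbed matrix is therefore
$$\rho\big(1+\mathrm i\varepsilon L+O(\varepsilon^2)\big),\qquad \Gamma(\xi,L\xi')=\xi^*\mathsf H\xi'\quad(\xi,\xi'\in\mathcal E).\tag{11}$$

Take all $S_i'=1$. Then $\mathsf H$ is positive definite on $\mathcal E$, since an eigenfield with $x_1=\dots=x_n=0$ would have a hidden real or imaginary part. Diagonalizing $\mathsf H$ and $\Gamma$ together shows that $L$ has real nonzero eigenvalues. The form $\Gamma$ is positive on the positive spectral subspace of $L$ and negative on the negative one.

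For small $\varepsilon\ne0$ the same holds for the spectral subspaces of $L+O(\varepsilon)$ that belong to the right and left half planes. These subspaces are invariant under $M(S+\varepsilon S')$ and carry disjoint multipliers. The multipliers have modulus one because $\Gamma$ is definite on each subspace. So Krein's condition is now satisfied.

Suppose that some $\mathcal E$ still has dimension at least two. Choose $j$ and $\ell\in\mathbb R^m$ such that $\ell^Tx_j$ does not vanish identically on $\mathcal E$, and perturb only $S_j$, with $S_j'=\ell\ell^T$. Then $L$ has rank one, and it has a nonzero eigenvalue because $\Gamma$ is definite on $\mathcal E$. So $\rho$ splits. After finitely many arbitrarily small steps, all multipliers are simple.

### One mirror

By further small changes we can arrange that every eigenfield has $x_1\ne0$. Suppose that the eigenfield of $\rho_0$ has $x_1=0$ and $x_j\ne0$. Let $M_j$ be the monodromy matrix based at mirror $j$, and let $\Psi$ propagate $\xi_j$ to the next visit of mirror 1.

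The upper right block $B_\Psi$ of $\Psi$ is nonzero. Otherwise $\Psi$ would map the vectors $(0,y)$ onto themselves, and $x_j$ would vanish. Choose $\ell$ with $B_\Psi\ell\ne0$ and $\ell^Tx_j\ne0$, and add $\varepsilon\ell\ell^T$ to $S_j$.

By (11) the multiplier moves to some $\rho\ne\rho_0$. Its eigenvector $\xi=(x,y)$ at mirror $j$ satisfies $M_j\xi^+=\rho\xi$, where $\xi^+=\xi+\varepsilon(\ell^Tx)(0,\ell)$. Hence $\xi^+$ is a nonzero multiple of $(\rho-M_j)^{-1}(0,\ell)$. The position of the eigenfield at mirror 1 is thus proportional to the position part of
$$\Psi(\rho-M_j)^{-1}(0,\ell).$$
This is a rational function of $\rho$ with leading term $B_\Psi\ell/\rho$ at infinity. It is therefore nonzero for small $\varepsilon\neq0$. We repeat the argument for the other eigenfields.

No field is then hidden from mirror 1 alone, since an invariant subspace of such fields would contain a complex eigenfield. This is a rank condition, polynomial in $S_2,\dots,S_n$, so it holds outside a proper algebraic set. Wherever it holds, the preceding two subsections apply with $n=1$.

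### Orbits with hidden fields

Suppose that the hidden fields span the space $0\times\mathcal O_i$ at mirror $i$, of dimension $r$. Let $\mu_1,\dots,\mu_r$ be the eigenvalues of $M$ on this space. They do not depend on $S$.

The symplectic complement $\mathcal O_i^\perp\times\mathbb R^m$ is invariant as well, and the quotient of the whole space by it carries the multipliers $1/\mu_a$. On the reduced space
$$(\mathcal O_i^\perp\times\mathbb R^m)/(0\times\mathcal O_i)\cong\mathcal O_i^\perp\times\mathcal O_i^\perp$$
we obtain a system of the form (3). Its symmetric matrices are the compressions of the $S_i$ to $\mathcal O_i^\perp$, so they are again arbitrary. It has no hidden field, because such a field would lift to a hidden field outside $0\times\mathcal O_i$. The construction above applies to it, and we have proved the main result.

**(III)** *For any $m$, $n$ and symplectic $F_1,\dots,F_n$, the following are equivalent:*

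1. *there is no hidden Jacobi field;*
2. *some curvatures make the orbit strongly stable;*
3. *some curvatures give $2m$ distinct multipliers on the unit circle.*

*If these hold, then for all $\kappa_2,\dots,\kappa_n$ outside a proper algebraic set, a suitable $\kappa_1$ achieves 3. If they fail, the multipliers $\mu_a^{\pm1}$ occur for all curvatures, and the remaining ones can be placed on the unit circle. The smallest attainable top Lyapunov exponent per period is then $\max_a\big|\log|\mu_a|\big|$.*

### Two mirrors

Let $n\ge2$ and let all $B_i$ be invertible. The upper right block of $F'K(S)F$ is $A'B+B'D+B'SB$, which is invertible for generic $S$. By fixing the other curvatures generically we may therefore assume $n=2$.

We need a form of the classical factorization into symmetric matrices [18]. For every real $m\times m$ matrix $Q$ there is an invertible symmetric $Z$, with exactly $\lceil m/2\rceil$ positive eigenvalues, such that $Z^{-1}Q$ is symmetric. For a real Jordan block take the matrix with ones on the antidiagonal, whose signature is 0 or 1. Give the blocks of odd size alternating signs, and transform $Z$ by congruence when $Q$ is transformed by similarity.

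By (5), up to conjugation and shifts of the $S_i$, we have $M=J_{B_2}K(S_2)J_{B_1}K(S_1)$. Its upper right block is
$$B_2S_2B_1=Q\,(B_1^TS_2B_1),\qquad Q=B_2B_1^{-T}.$$
Take $Z$ as above for this $Q$. Since $Q^{-1}Z$ is symmetric, we can choose $S_2$ so that the block equals $Z$. By (5) again, $M$ is conjugate to $J_ZK(S)$, with $S$ an arbitrary symmetric matrix. Hence
$$\det(\rho-M)=\rho^m\det(\rho+\rho^{-1}-ZS).$$
Let $Q'$ be the companion matrix of any real monic polynomial of degree $m$, and let $Z'$ be its symmetric factor. The signatures agree, so $Z=PZ'P^T$ for some invertible $P$. The symmetric matrix $S=P^{-T}Z'^{-1}Q'P^{-1}$ then gives $ZS=PQ'P^{-1}$.

**(IV)** *If $n\ge2$ and all $B_i$ are invertible, then for generic curvatures at the other mirrors, any two mirrors can give $M$ the characteristic polynomial of any real symplectic $2m\times 2m$ matrix.*

The number two is optimal for $m\ge2$. With one mirror and $B=1$, the numbers $\rho+\rho^{-1}$ are eigenvalues of a symmetric matrix, so complex quadruples of multipliers never occur.

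## 6 Nonlinear stability

We call an orbit *exceptional* if, at every mirror and for all curvatures, the upper right block of the monodromy matrix based at that mirror is skew-symmetric. A planar orbit without hidden fields is not exceptional, since a triangular $2\times2$ matrix cannot satisfy condition 3 of (III). An orbit as in (IV) is not exceptional either, since its block can be made equal to $Z$.

Consider an orbit that has no hidden field and is not exceptional. Label the mirrors so that the block $B$ of $M$ at mirror 1 is not always skew. It is then not skew for generic curvatures. By sec. 5 we may assume in addition that the multipliers $\rho_1^{\pm1},\dots,\rho_m^{\pm1}$ are simple and of modulus one, and that all eigenfields have $x_1\ne0$. Choose $\ell\in\mathbb R^m$ with $\ell^TB\ell\ne0$ and with $\ell^Tx_1\ne0$ for every eigenfield.

### Removing resonances

Adding $t\ell\ell^T$ to $S_1$ changes $M$ by a matrix of rank one. The characteristic polynomial becomes
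$$\chi_0(\rho)-t\chi_1(\rho),\qquad \frac{\chi_1}{\chi_0}=(\ell,0)^T(\rho-M)^{-1}M(0,\ell)=\frac{\ell^TB\ell}{\rho}+O(\rho^{-2}).$$
By (11) every multiplier moves with nonzero speed at $t=0$, so $\chi_0$ and $\chi_1$ are coprime. The degree of $\chi_1$ is $2m-1$, and by the symmetry $\rho\mapsto1/\rho$ it has a simple zero at $0$. As $t\to\infty$ in the complex plane, exactly one root tends to $\infty$ and exactly one tends to $0$. All other roots have finite nonzero limits.

Suppose that $\prod_a\rho_a(t)^{k_a}=1$ for uncountably many small $t$, with integers $k_a$ and, say, $k_1\ne0$. This relation then holds identically, and it persists under analytic continuation.

Move $\rho_1$ to infinity along a path that avoids the finitely many poles of $\chi_0/\chi_1$ and the finitely many preimages of its critical values. Continue the other roots along $t=\chi_0(\rho_1)/\chi_1(\rho_1)$. They remain distinct from $\rho_1^{\pm1}$, so they have finite nonzero limits. The product then tends to $0$ or $\infty$, a contradiction.

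There are countably many possible relations. So for all but countably many small real $t$ there is no resonance of any order, and we fix such a $t$.

### The twist

In the actions $I$ and angles $\vartheta$ of the Birkhoff normal form, the leading terms of the Poincaré map are $\vartheta\mapsto\vartheta+\theta+\Theta I$. Add $s\,(\ell^Tx)^4/(2u_1)$ to the wall at mirror 1. By (1), up to terms of order four, this composes the Poincaré map with the time one map of the Hamiltonian $s(\ell^Tx)^4$.

The transformation that normalizes the old map acts on this extra factor, to the relevant order, only through its linear part. One more normalization step replaces $(\ell^Tx)^4$ by its average over the angles. In the linear normal coordinates
$$\ell^Tx=\sum_a\sqrt{2\alpha_aI_a}\,\cos(\vartheta_a+\mathrm{const}),$$
and all $\alpha_a$ are positive by the choice of $\ell$. The average of the fourth power is $3(\sum\alpha_aI_a)^2-\frac32\sum\alpha_a^2I_a^2$. Therefore
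$$\Theta_{ab}(s)=\Theta_{ab}(0)+3s\,\alpha_a\alpha_b(2-\delta_{ab}).$$
The matrix $(2-\delta_{ab})$ has the eigenvalues $2m-1$ and $-1$, so it is invertible. Hence $\det\Theta(s)\ne0$ for all but at most $m$ values of $s$.

We now use the KAM theorem in the following form [19,20]. Suppose that an elliptic fixed point of a smooth symplectic map has no resonance of order at most four and has $\det\Theta\ne0$. Then each of its neighborhoods contains a set of invariant tori of positive measure. For $m=1$ the fixed point is Lyapunov stable.

**(V)** *Let an orbit have no hidden field and not be exceptional. Then there is a smooth deformation of the wall, arbitrarily $C^1$-small and supported arbitrarily near the mirrors, after which the orbit is elliptic and nonresonant with nondegenerate twist. Every neighborhood of the orbit then contains a positive measure of invariant tori, so the energy surface is not ergodic. In the plane the orbit is Lyapunov stable within its energy surface.*

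If the orbit is stable to begin with, the envelope construction is not needed and all remaining steps are arbitrarily small. The deformation can then be $C^\infty$-small, and it preserves positive curvature. This applies to every stable orbit of an ordinary convex billiard with distinct reflection points, with no lower bound on the period as in [9].

## 7 Planar billiards

For $m=1$ there is a hidden field exactly when all $B_i$ vanish. In that case (3) is triangular, with a diagonal that does not depend on $S$. Together with (V) this gives an alternative: *for a planar orbit with distinct reflection points, either the multipliers do not depend on the curvatures at all, or the wall can be bent so that the orbit is Lyapunov stable in its energy surface.*

Let $v^\perp$ be $v$ rotated by $\pi/2$, and orient each frame $(E,N)$ positively. Then $\Pi=-v^\perp/u$, and (2) becomes
$$B_i=-\frac{\langle\tilde v_{i+1}^\perp,\Phi_i^{qp}v_i^\perp\rangle}{u_iu_{i+1}} .$$

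For constant gravity, $\Phi^{qp}=\tau$ and $B_i=-\tau_i\langle v_i,\tilde v_{i+1}\rangle/(u_iu_{i+1})$. An orbit can be stabilized unless every parabolic arc ends perpendicular to its initial direction. This extends to all periods the observation in [2] that the symmetric period two orbit with angle $\pi/4$ is parabolic for every curvature.

For a constant magnetic field $b$, we get $B_i=-|v|^2\sin(b\tau_i)/(b\,u_iu_{i+1})$. The only orbits that cannot be stabilized are those made entirely of half circles.

More generally, suppose that $\Phi^{qp}$ is invertible. Let $h(\tau)$ be the energy of the free path that joins the two fixed end points in time $\tau$. Varying $\tau$ gives $\Phi^{qp}\delta p+\tilde v\,\delta\tau=0$, so $h'=-\langle v,(\Phi^{qp})^{-1}\tilde v\rangle$. For $2\times2$ matrices this is equivalent to
$$B_i=\frac{\det\Phi_i^{qp}}{u_iu_{i+1}}\,h'(\tau_i).$$
In the rotating billiard $\det\Phi^{qp}=\tau^2$. An orbit of any period can therefore be stabilized exactly when $h'\ne0$ on at least one flight. For periods one and two, this is the factor $h'$ in the residues computed in [2].

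## 8 The gravitational billiard in space

For constant gravity in any dimension, $B_i=\tau_i\tilde\Pi_{i+1}^T\Pi_i$. The range of $\Pi_i$ is the hyperplane orthogonal to $v_i$, and the kernel of $\tilde\Pi_{i+1}^T$ is spanned by $\tilde v_{i+1}$. So $B_i$ is invertible exactly when $\langle v_i,\tilde v_{i+1}\rangle\ne0$. By (III), one such flight between consecutive mirrors makes the orbit stabilizable.

The remaining cases of secs. 5 and 6 occur when a vertical magnetic field is added in three dimensions. Take $U=gq_3$ and $\mathcal A=\frac b2(-q_2,q_1,0)$. Consider the vertical bounce with speed $u$ on a mirror with principal curvatures $k_1,k_2$, and put $\phi=bu/g$.

The horizontal motion is an oscillation of frequency $b/2$ combined with a rotation. With $R$ the rotation by $-\phi$, the blocks of $F$ are $A=D=\cos\phi\,R$ and $B=(2/b)\sin\phi\,R$. For $\sin\phi\ne0$, Jacobi fields obey
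$$R^{-1}x_{i+1}+Rx_{i-1}=\mathrm{diag}(a_1,a_2)\,x_i,\qquad a_j=2\cos\phi-\frac{4u}{b}k_j\sin\phi .$$
The numbers $c=\rho+\rho^{-1}$ therefore solve
$$c^2-(a_1+a_2)\cos\phi\;c+a_1a_2-4\sin^2\phi=0 .$$
As $b\to0$ the roots tend to $2-8hk_j/g$, which is the planar trace given in [2].

If $\sin2\phi\ne0$, then $B$ is invertible and not skew, and (V) applies. If $\sin\phi=0$, then $F=1$. Every vector $(0,y)$ starts a hidden field, and all multipliers equal 1 for every mirror.

If $\cos\phi=0$, then $B$ is invertible and skew, and $c^2=4-a_1a_2$. The orbit is strongly stable for $0<a_1a_2<4$, in agreement with (III). However, its multipliers come in pairs $\pm\rho$, so no mirror removes this fourth order resonance. The exceptional case cannot be dropped from (V) as stated.

## 9 Conclusion

With the tangent planes as surfaces of section, each curvature enters the monodromy matrix through a single symmetric shear. This allowed us to treat all periods and dimensions together. Hidden Jacobi fields are the only obstruction to strong stability, and they determine the least instability that remains. Without conjugate reflections, the stability diagram is given by (8), and two mirrors control all multipliers. Outside the exceptional case, a stabilized orbit can also be surrounded by invariant tori.

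The stabilizing curvatures may be large and of either sign, so convexity need not be preserved. We have not treated sign constraints on the curvatures, or the variation of a point that the orbit meets several times. It also remains open whether exceptional orbits without hidden fields can always be surrounded by invariant tori despite their possible resonances.

## References

[1] G. D. Birkhoff, *Dynamical Systems*, AMS, 1927.

[2] H. R. Dullin, Linear stability in billiards with potential, *Nonlinearity* 11 (1998) 151; arXiv:chao-dyn/9612023.

[3] Ch. Dellago, H. A. Posch and W. G. Hoover, Lyapunov instability in a system of hard disks in equilibrium and nonequilibrium steady states, *Phys. Rev. E* 53 (1996) 1485.

[4] S. V. Bolotin and D. V. Treschev, Hill's formula, *Russian Math. Surveys* 65 (2010) 191; arXiv:1006.1532.

[5] V. V. Kozlov, Problem of stability of two-link trajectories in a multidimensional Birkhoff billiard, *Trudy Mat. Inst. Steklova* 273 (2011) 212.

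[6] M. P. Wojtkowski, Linearly stable orbits in 3 dimensional billiards, *Commun. Math. Phys.* 129 (1990) 319.

[7] H. Attarchi, Unexpected linearly stable orbits in 3-dimensional billiards, arXiv:2111.07980.

[8] D. Visscher, A Franks' lemma for convex planar billiards, *Dyn. Syst.* 30 (2015) 333.

[9] M. Bessa, G. Del Magno, J. Lopes Dias, J. P. Gaivão and M. J. Torres, Billiards in generic convex bodies have positive topological entropy, arXiv:2201.01362.

[10] E. D. Courant and H. S. Snyder, Theory of the alternating-gradient synchrotron, *Ann. Phys.* 3 (1958) 1.

[11] H. Qin, A necessary and sufficient condition for the stability of linear Hamiltonian systems with periodic coefficients, *J. Math. Phys.* 60 (2019) 022901; arXiv:1810.03971.

[12] W. M. Wonham, *Linear Multivariable Control*, 3rd ed., Springer, 1985.

[13] U. Helmke, J. Rosenthal and X. A. Wang, Output feedback pole assignment for transfer functions with symmetries, *SIAM J. Control Optim.* 45 (2006) 1898.

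[14] M. J. Dias Carneiro, S. Oliffson Kamphorst and S. Pinto de Carvalho, Elliptic islands in strictly convex billiards, *Ergodic Theory Dynam. Systems* 23 (2003) 799; arXiv:math/0201096.

[15] L. A. Bunimovich and A. Grigo, Focusing components in typical chaotic billiards should be absolutely focusing, *Commun. Math. Phys.* 293 (2010) 127.

[16] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, ch. II.

[17] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley, 1975.

[18] O. Taussky and H. Zassenhaus, On the similarity transformation between a matrix and its transpose, *Pacific J. Math.* 9 (1959) 893.

[19] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer, 2006.

[20] J. Pöschel, Integrability of Hamiltonian systems on Cantor sets, *Comm. Pure Appl. Math.* 35 (1982) 653.
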